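\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,mathrsfs,amssymb,amsmath}
\usepackage{fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}^{n-1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\GL}{\mathrm{GL}_n(\R)}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Diagonal universality of arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  An origin symmetric convex body $K$ is called D-universal if the
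  support functions of its images under diagonal matrices span a dense
  subspace of the even continuous functions on the sphere,
  equivalently, if the $K$-transform is injective on even measures.
  Molchanov and Nagel characterised this property for generalised
  zonoids with single-point support sets in the coordinate
  directions. We remove both assumptions. For every convex body,
  symmetric or not, we identify the closed span and the kernel of the
  $K$-transform. D-universality amounts to the failure of finitely
  many explicit identities between Minkowski sums, and we determine
  which of these identities can hold simultaneously.

  We also ask whether the convex bodies that are differences of
  members of the diagonal Minkowski class of a D-universal body are
  dense, as they are in the corresponding problem for rotations. For
  an open dense set of bodies $K$ they turn out to be nowhere dense.
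  In the plane we find a necessary and sufficient condition for their
  density.
\end{abstract}

\section{Introduction}

\subsection{Geometric background}

Throughout, $n\geq2$, a convex body is a non-empty compact convex set
in $\R^n$, and $\sK_0$ is the family of origin symmetric convex bodies
with the Hausdorff metric. Vectors are multiplied componentwise, so
that $vK=\{vx:\;x\in K\}$ is the image of $K$ under the diagonal matrix
with entries $v_1,\dots,v_n$. The support function $h_K=h(K,\cdot)$
satisfies $h(vK,u)=h_K(uv)=h(uK,v)$. Measures are finite and signed
unless stated otherwise.

Molchanov and Nagel \cite{MN} introduced the \emph{$K$-transform}
\begin{displaymath}
  (T_K\mu)(u)=\int_{\Sphere}h(vK,u)\,\mu(dv),\quad u\in\R^n.
\end{displaymath}
For non-negative $\mu$, this is the support function of a
\emph{diagonal body} generated by $K$, and such bodies make up the
diagonal Minkowski class of $K$. For the segment $I$ with end-points
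$\pm(1,\dots,1)$, one recovers the cosine transform and the zonoids.
A convex body with support function $T_I\nu$ for a signed $\nu$ is a
generalised zonoid, see \cite[Sec.~3.5]{Sch}.

A body $K\in\sK_0$ is \emph{D-universal} if $T_K$ is injective on even
measures. By duality, this means that the functions $h(vK,\cdot)$,
$v\in\R^n$, span a dense subspace of the even continuous functions on
$\Sphere$, see \cite[Th.~2.1]{MN}. The corresponding questions for the
general linear group and for rotations were answered by Alesker
\cite{Al} and by Schneider and Schuster \cite{SS}.

For $J\subseteq\{1,\dots,n\}$, let $K_J$ be the projection of $K$ on
$\R^J=\operatorname{span}\{e_j:\;j\in J\}$, and put
$\sigma_J(x)=\prod_{j\in J}\sign(x_j)$, with $\sign(0)=0$ and
$\sigma_\emptyset=1$. Write $F(K,u)$ for the support set of $K$ in
direction $u$. The main result of \cite{MN} reads as follows.

\begin{theorem}[see {\cite[Th.~3.6]{MN}}]
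  \label{thr:MN}
  Assume that $K$ is a generalised zonoid and that each $F(K,e_i)$ is
  a singleton. Then $K$ is D-universal exactly when
  \begin{equation}
    \label{eq:AS}
    \sum_{s\in\{-1,1\}^J,\ \sigma_J(s)=1}sK_J\;\neq
    \sum_{s\in\{-1,1\}^J,\ \sigma_J(s)=-1}sK_J
    \tag{AS}
  \end{equation}
  for all non-empty $J$ of even cardinality.
\end{theorem}

The planar case is settled without assumptions in
\cite[Cor.~3.8]{MN}. For $n\geq3$, we are not aware of a criterion
more general than Theorem~\ref{thr:MN}. It does not apply, for
instance, to any polytope other than a zonotope.

\subsection{Probabilistic background}

Integrable random vectors $\xi$ and $\eta$ are \emph{zonoid
  equivalent} if $\E|\langle u,\xi\rangle|=\E|\langle u,\eta\rangle|$
for all $u$. Molchanov, Schmutz and Stucki proved that this already
forces many more expectations to agree.

\begin{theorem}[see {\cite[Th.~2]{MSS}}]
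  \label{thr:MSS}
  If $\xi$ and $\eta$ are zonoid equivalent, then
  $\E f(\xi)=\E f(\eta)$ for every non-negative measurable even
  function $f$ that is positively homogeneous of degree one.
\end{theorem}

By \cite[Prop.~2.2]{MN}, D-universality of $K$ means that, for
symmetric integrable $\xi$ and $\eta$, zonoid equivalence can be
inferred from
\begin{equation}
  \label{eq:moments}
  \E h(uK,\xi)=\E h(uK,\eta),\quad u\in\R^n.
\end{equation}
If \eqref{eq:moments} always implies the zonoid equivalence of
$|\xi|=(|\xi_1|,\dots,|\xi_n|)$ and $|\eta|$, then $K$ is called
\emph{unconditionally D-universal}. This weaker property is
established in \cite[Th.~3.2 and~4.14]{MN} for bodies with
single-point support sets $F(K,e_i)$ that are either generalised
zonoids or diagonal bodies generated by an $\ell_q$-ball with
$1\leq q<\infty$.

\subsection{Structure of the paper}

The main result, Theorem~\ref{thr:criterion}, states that an arbitrary
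$K\in\sK_0$ is D-universal if and only if none of the functions
\begin{equation}
  \label{eq:intro}
  x\mapsto\sum_{J\subseteq F\subseteq E}(-1)^{|E\setminus F|}\,2^{-|F|}
  \sum_{s\in\{-1,1\}^F}\sigma_J(s)\,h(K,sx)
\end{equation}
vanishes identically. Here $J\subseteq E\subseteq\{1,\dots,n\}$, the
set $E$ is non-empty, the cardinality $|J|$ is even, and $s$ is
extended by zeros outside $F$. The choice $E=J$ gives \eqref{eq:AS}.

The criterion is deduced from Theorem~\ref{thr:span} in
Section~\ref{sec:inj}, which describes the kernel of $T_K$ and the
closed span of the functions $h(vK,\cdot)$ for every convex body. The
proof in \cite{MN} integrates products of signed powers with respect
to the representing measure of $K$. We keep these test functions;
Mellin transforms of this kind were also applied to random diagonal
matrices in \cite{DMRS}. However, a general $K$ has no representing
measure, and the Mellin integral of $h_K$ diverges. The key
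observation is that the Mellin integral of \eqref{eq:intro} converges
for an open set of exponents, merely because $h_K$ is Lipschitz.

Section~\ref{sec:univ} contains the criterion and its consequences.
Theorem~\ref{thr:MN} remains true verbatim for bodies that are not
generalised zonoids, while without the assumption on support sets the
conditions with $E\neq J$ are really needed. We describe all logical
relations between the conditions, and show that every $K\neq\{0\}$ in
$\sK_0$ has D-universal linear images arbitrarily close to it.

Section~\ref{sec:gen} concerns a stronger, geometric form of
universality, which is the one used for rotations in \cite{SS}. We
show that it does not follow from D-universality and fails generically
in each dimension. It is characterised completely in the plane; for
$n\geq3$ we obtain only a necessary condition. The Appendix extends
the results of Section~\ref{sec:inj} to $p$th powers of support
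functions with $0<p<n/(n-1)$.

\section{Injectivity of the $K$-transform}
\label{sec:inj}

\subsection{Components of a homogeneous function}

Let $C$ be the space of continuous functions $f:\R^n\to\R$ that are
positively homogeneous of degree one, with the uniform norm on
$\Sphere$. Its dual is the space of measures on $\Sphere$, and the
Lipschitz functions are dense in it.

Let $R_if$ and $Z_if$ be obtained from $f$ by substituting $-x_i$ and
$0$, respectively, for $x_i$. Since $R_i^2=1$ and
$R_iZ_i=Z_iR_i=Z_i^2=Z_i$, the operators
\begin{displaymath}
  Z_i,\qquad P_i^-=\tfrac12(1-R_i),\qquad P_i^+=\tfrac12(1+R_i)-Z_i
\end{displaymath}
are projections that annihilate each other and sum to the identity.
Operators with different indices commute. By a \emph{pair} we mean
$(E,J)$ with $J\subseteq E\subseteq\{1,\dots,n\}$ and
$E\neq\emptyset$; it is \emph{even} if $|J|$ is even. The
corresponding \emph{component} of $f\in C$ is
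\begin{displaymath}
  f_{E,J}=\prod_{i\in J}P_i^-\prod_{i\in E\setminus J}P_i^+
  \prod_{i\notin E}Z_i\;f.
\end{displaymath}
This is the anchored decomposition, see \cite{KSWW}, refined by the
parity in each variable. Expanding the product gives
\begin{equation}
  \label{eq:comp}
  f_{E,J}(x)=\sum_{s\in\{-1,0,1\}^n}c_{E,J}(s)f(sx),
\end{equation}
where $c_{E,J}(s)=(-1)^{|E\setminus F|}2^{-|F|}\sigma_J(s)$ if
$F=\{i:\;s_i\neq0\}$ is a subset of $E$, and $c_{E,J}(s)=0$ otherwise.
Thus \eqref{eq:intro} is a component of $h_K$. Note that
$\sum_sc_{E,J}(s)=0$ and $\sum_s|c_{E,J}(s)|\leq2^n$. The following
properties are immediate from the definition.
\begin{enumerate}[(C1)]
\item Since $f(0)=0$, the function $f$ is the sum of its components.
\item The function $f_{E,J}$ depends only on $x_i$, $i\in E$, vanishes
  if one of these coordinates is zero, and satisfies
  $f_{E,J}(x)=\sigma_J(x)f_{E,J}(|x|)$. A function with these three
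  properties equals its $(E,J)$-component, and its other components
  vanish.
\item The $(E,J)$-component of $x\mapsto f(vx)$ is
  $x\mapsto f_{E,J}(vx)$.
\end{enumerate}

Call $\Sigma(f)=\{(E,J):\;f_{E,J}\not\equiv0\}$ the \emph{spectrum} of
$f$, and write $\Sigma(K)=\Sigma(h_K)$. A function is even exactly
when its spectrum consists of even pairs, and it satisfies
$f(x)=f(|x|)$ exactly when its spectrum consists of pairs
$(E,\emptyset)$. By \eqref{eq:comp}, the relation $(E,J)\in\Sigma(K)$
has the geometric form
\begin{equation}
  \label{eq:ASEJ}
  \sum_{s:\;c_{E,J}(s)>0}c_{E,J}(s)\,sK\;\neq
  \sum_{s:\;c_{E,J}(s)<0}|c_{E,J}(s)|\,sK.
\end{equation}

\subsection{The kernel and the closed span}

Denote by $V_K$ the closed linear span in $C$ of the functions
$h(vK,\cdot)$, $v\in\R^n$.

\begin{theorem}
  \label{thr:span}
  For every convex body $K$,
  \begin{displaymath}
    V_K=\{f\in C:\;\Sigma(f)\subseteq\Sigma(K)\}.
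  \end{displaymath}
  A measure $\mu$ satisfies $T_K\mu=0$ if and only if
  $\int f_{E,J}\,d\mu=0$ for all $f\in C$ and $(E,J)\in\Sigma(K)$. In
  particular, $T_K$ is injective on all measures if and only if
  $\Sigma(K)$ contains all $3^n-1$ pairs.
\end{theorem}

Two lemmas on Mellin transforms are needed. Given a pair $(E,J)$, fix
$k\in E$ and equip $H_E=\{x\in(0,\infty)^E:\;x_k=1\}$ with the measure
$d^*x=\prod_{i\in E\setminus\{k\}}dx_i/x_i$. Put
\begin{displaymath}
  \Omega_E=\Big\{\alpha\in\mathbb{C}^E:\;\sum_{i\in E}\alpha_i=1,\
  \Re\alpha_i>0\text{ for all }i\in E\Big\}.
\end{displaymath}
This is a convex domain in the variables $\alpha_i$, $i\neq k$. If $E$
is a singleton, then $H_E$ and $\Omega_E$ are points and $d^*x$ is the
unit mass. Let $[x]^\alpha=\prod_{i\in E}|x_i|^{\alpha_i}$ if
$x_i\neq0$ for all $i\in E$, and $[x]^\alpha=0$ otherwise. For
$\alpha\in\Omega_E$, define
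\begin{displaymath}
  \widehat f_{E,J}(\alpha)=\int_{H_E}f_{E,J}(x)[x]^{-\alpha}\,d^*x,
  \qquad
  \widetilde\mu_{E,J}(\alpha)=\int_{\Sphere}\sigma_J(v)[v]^\alpha\,\mu(dv).
\end{displaymath}
The second integrand has modulus at most one, so that
$\widetilde\mu_{E,J}$ is bounded and analytic on $\Omega_E$ and
continuous on its closure.

\begin{lemma}
  \label{le:conv}
  Let $f\in C$ have Lipschitz constant $L$, let $\alpha\in\Omega_E$,
  and put $\delta=\min_i\Re\alpha_i$. Then
  \begin{equation}
    \label{eq:bound}
    \big|f_{E,J}(x)[x]^{-\alpha}\big|
    \leq 2^nL\exp\Big\{-\delta\max_{i\in E}|\log x_i|\Big\},
    \quad x\in H_E.
  \end{equation}
  The function $\widehat f_{E,J}$ is analytic on $\Omega_E$, and it
  vanishes identically only if $f_{E,J}$ does.
\end{lemma}
\begin{proof}
  Let $a\leq1\leq b$ be the smallest and the largest coordinate of
  $x\in H_E$. By \eqref{eq:comp}, $f_{E,J}$ has Lipschitz constant at
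  most $2^nL$. It vanishes if the smallest coordinate of $x$ is
  replaced by zero, whence $|f_{E,J}(x)|\leq2^nLa$. Furthermore,
  $|[x]^\alpha|\geq a^{1-\delta}b^\delta$. Thus the left-hand side of
  \eqref{eq:bound} is at most $2^nL(a/b)^\delta$, which implies
  \eqref{eq:bound}.

  This bound is integrable and locally uniform in $\alpha$, so
  $\widehat f_{E,J}$ is analytic. For fixed $\Re\alpha$, it is the
  Fourier transform of the continuous integrable function
  $f_{E,J}(x)[x]^{-\Re\alpha}$ in the variables $\log x_i$, $i\neq k$.
  If it vanishes identically, then $f_{E,J}=0$ on $H_E$, and hence
  everywhere by homogeneity and (C2).
\end{proof}

\begin{lemma}
  \label{le:prod}
  Let $f\in C$ be Lipschitz, and let $g(x)=\int f(xv)\,\mu(dv)$ for a
  measure $\mu$ on $\Sphere$. Then $g\in C$ is Lipschitz, and
  $\widehat g_{E,J}=\widehat f_{E,J}\,\widetilde\mu_{E,J}$ on
  $\Omega_E$.
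\end{lemma}
\begin{proof}
  The first claim is clear. By (C2) and (C3),
  \begin{displaymath}
    g_{E,J}(x)=\int_{\Sphere}\sigma_J(v)f_{E,J}(x|v|)\,\mu(dv),
    \quad x\in H_E,
  \end{displaymath}
  and only those $v$ contribute for which $v_i\neq0$ for all $i\in E$.
  For such $v$, the substitution $y=x|v|/|v_k|$ preserves $H_E$ and
  $d^*x$. Since $f_{E,J}(x|v|)=|v_k|f_{E,J}(y)$ and
  $[x]^{-\alpha}=|v_k|^{-1}[v]^\alpha[y]^{-\alpha}$,
  \begin{displaymath}
    \int_{H_E}f_{E,J}(x|v|)[x]^{-\alpha}\,d^*x
    =[v]^\alpha\,\widehat f_{E,J}(\alpha).
  \end{displaymath}
  The same computation with absolute values, together with
  \eqref{eq:bound}, justifies the use of Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:span}]
  The space $W=\{f\in C:\;\Sigma(f)\subseteq\Sigma(K)\}$ is closed by
  \eqref{eq:comp}, and it contains $V_K$ by (C3). Since
  $(T_K\mu)(u)=\int h(uK,v)\mu(dv)$, the kernel of $T_K$ is the
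  annihilator of $V_K$. By (C1), the condition on $\mu$ in the theorem
  says that $\mu$ annihilates $W$. In view of the Hahn--Banach
  theorem, it suffices to derive this condition from $T_K\mu=0$.

  Let $T_K\mu=0$ and $(E,J)\in\Sigma(K)$. Lemma~\ref{le:prod} applied
  to $h=h_K$ yields $\widehat h_{E,J}\,\widetilde\mu_{E,J}=0$ on
  $\Omega_E$. Both factors are analytic, and the first one does not
  vanish identically by Lemma~\ref{le:conv}. Therefore,
  $\widetilde\mu_{E,J}\equiv0$.

  Now take any Lipschitz $f\in C$ and the corresponding $g$ from
  Lemma~\ref{le:prod}. Then $\widehat g_{E,J}\equiv0$, and so
  $g_{E,J}\equiv0$ by Lemma~\ref{le:conv}. In particular,
  \begin{displaymath}
    \int_{\Sphere}f_{E,J}\,d\mu=g_{E,J}(1,\dots,1)=0.
  \end{displaymath}
  By density, this holds for all $f\in C$. The last claim of the
  theorem follows, since each pair belongs to the spectrum of some
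  function, namely of
  \begin{equation}
    \label{eq:min}
    x\mapsto\sigma_J(x)\min_{i\in E}|x_i|.\qedhere
  \end{equation}
\end{proof}

\section{Diagonal universality of symmetric convex bodies}
\label{sec:univ}

\subsection{The criterion}

\begin{theorem}
  \label{thr:criterion}
  For $K\in\sK_0$, the following statements are equivalent.
  \begin{enumerate}[(i)]
  \item $K$ is D-universal.
  \item Condition \eqref{eq:ASEJ} holds for all even pairs $(E,J)$.
  \item Any two symmetric random vectors with values in $\{-1,0,1\}^n$
    that satisfy \eqref{eq:moments} are zonoid equivalent.
  \end{enumerate}
  Furthermore, $K$ is unconditionally D-universal if and only if
  \eqref{eq:ASEJ} holds for all pairs $(E,\emptyset)$.
\end{theorem}
\begin{proof}
  By Theorem~\ref{thr:span}, (ii) means that $V_K$ consists of all
  even functions in $C$, which is (i). Next, \eqref{eq:moments}
  implies $\E f(\xi)=\E f(\eta)$ for all $f\in V_K$. Taking
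  $f(x)=|\langle u,x\rangle|$ shows that (i) implies (iii).

  Assume that \eqref{eq:ASEJ} fails for an even pair $(E,J)$, and
  write $c=c_{E,J}$. Let $\xi$ and $\eta$ take each non-zero value
  $s\in\{-1,0,1\}^n$ with probabilities $2^{-n}\max(c(s),0)$ and
  $2^{-n}\max(-c(s),0)$, respectively, and place the remaining mass at
  the origin. Both are symmetric, since $c(-s)=c(s)$, and
  \begin{displaymath}
    \E f(\xi)-\E f(\eta)=2^{-n}f_{E,J}(1,\dots,1),\quad f\in C.
  \end{displaymath}
  For $f=h(uK,\cdot)$ the right-hand side vanishes, so
  \eqref{eq:moments} holds. For the even function \eqref{eq:min} it
  equals $2^{-n}$. By Theorem~\ref{thr:MSS} applied to the positive
  and negative parts of this function, $\xi$ and $\eta$ are not zonoid
  equivalent. Thus (iii) implies (ii).

  If $J=\emptyset$, then \eqref{eq:min} depends only on $|x|$, so that
  $|\xi|$ and $|\eta|$ are not zonoid equivalent either. Conversely,
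  if all pairs $(E,\emptyset)$ belong to $\Sigma(K)$, then $V_K$
  contains the functions $x\mapsto|\langle u,|x|\rangle|$ by
  Theorem~\ref{thr:span}, and $K$ is unconditionally D-universal.
\end{proof}

\subsection{Single-point support sets}

The next result shows that the first assumption of
Theorem~\ref{thr:MN} can simply be deleted. It also contains
\cite[Th.~3.2 and~4.14]{MN}.

\begin{theorem}
  \label{thr:single}
  Let $K\in\sK_0$, $K\neq\{0\}$, and assume that each $F(K,e_i)$ is a
  singleton. Then $K$ is unconditionally D-universal. It is
  D-universal if and only if \eqref{eq:AS} holds for all non-empty $J$
  of even cardinality.
\end{theorem}
\begin{proof}
  Write $h=h_K$. Let $(E,J)$ be a pair, let $i\notin E$, and let
  $F(K,e_i)=\{z\}$, so that $F(K,-e_i)=\{-z\}$. The formula for
  directional derivatives of support functions \cite[Th.~1.7.2]{Sch}
  gives
  \begin{displaymath}
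    h(y\pm te_i)=th(e_i)\pm\langle z,y\rangle+o(1)
    \quad\text{as } t\to\infty.
  \end{displaymath}
  Hence $(P_i^+h)(y+te_i)=th(e_i)-h(y)+o(1)$ for $y$ orthogonal to
  $e_i$. Since the coefficients $c_{E,J}(s)$ sum to zero, for
  $x\in\R^E$ we obtain
  \begin{displaymath}
    h_{E\cup\{i\},J}(x+te_i)=\sum_sc_{E,J}(s)(P_i^+h)(sx+te_i)
    \to-h_{E,J}(x).
  \end{displaymath}
  Therefore, $(E,J)\in\Sigma(K)$ implies
  $(E\cup\{i\},J)\in\Sigma(K)$.

  If $h(e_i)=0$, then $K=F(K,e_i)$ is a singleton, which is excluded.
  Thus $(\{i\},\emptyset)\in\Sigma(K)$ for all $i$, and so all pairs
  $(E,\emptyset)$ belong to $\Sigma(K)$. For non-empty $J$, condition
  \eqref{eq:AS} says that $(J,J)\in\Sigma(K)$, and then
  $(E,J)\in\Sigma(K)$ for all $E\supseteq J$. Both claims now follow
  from Theorem~\ref{thr:criterion}.
\end{proof}

\begin{example}
  The zonotope in $\R^3$ with support function
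  $|x_1+x_2|+|x_1+x_3|+|x_2+x_3|$ satisfies \eqref{eq:AS} for all $J$
  with two elements. Each term involves only two variables, so the
  spectrum has no pair with $E=\{1,2,3\}$. This zonotope is not even
  unconditionally D-universal.
\end{example}

\subsection{Relations between the conditions}

By Theorem~\ref{thr:span}, only finitely many spaces arise as $V_K$.
They can be listed for symmetric $K$.

\begin{theorem}
  \label{thr:spectra}
  A set $\Sigma$ of even pairs is the spectrum of some $K\in\sK_0$ if
  and only if each $(E,J)\in\Sigma$ has the following two properties.
  \begin{enumerate}[(a)]
  \item $(\{i\},\emptyset)\in\Sigma$ for all $i\in E$.
  \item For each partition of $E$ into non-empty sets $E_1$ and $E_2$,
    there is a set $F\subseteq E$ that meets both of them and
    satisfies $(F,\emptyset)\in\Sigma$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  \textsl{Necessity.} Write $h=h_K$. If
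  $(\{i\},\emptyset)\notin\Sigma(K)$, then $h(e_i)=0$, and $h$ does
  not depend on $x_i$. This proves (a). If (b) fails for $E_1$ and
  $E_2$, then the function
  \begin{displaymath}
    \bar h(x)=\sum_{F\neq\emptyset}h_{F,\emptyset}(x)
    =2^{-n}\sum_{s\in\{-1,1\}^n}h(sx)
  \end{displaymath}
  satisfies $\bar h(y+z)=\bar h(y)+\bar h(z)$ for $y\in\R^{E_1}$ and
  $z\in\R^{E_2}$. All terms of the last sum are subadditive, so each
  of them satisfies this equality. In particular,
  $h(y+z)=h(y)+h(z)$, whence $h_{E,J}\equiv0$.

  \textsl{Sufficiency.} Put $g_{\{i\}}(x)=|x_i|$, and for $|F|\geq2$
  let
  \begin{displaymath}
    \psi_F(x)=\Big(\sum_{i\in F}|x_i|^{-1}\Big)^{-1},\qquad
    g_F(x)=\sum_{i\in F}|x_i|-\psi_F(x),
  \end{displaymath}
  where $\psi_F(x)=0$ if $x_i=0$ for some $i\in F$. In the open
  positive orthant, $\partial_i\psi_F=\psi_F^2/x_i^2\leq1$ for
  $i\in F$, and the Hessian form of $g_F$ is
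  \begin{equation}
    \label{eq:hess}
    y\mapsto2\psi_F(x)^3\sum_{i,j\in F,\ i<j}\frac1{x_ix_j}
    \Big(\frac{y_i}{x_i}-\frac{y_j}{x_j}\Big)^2.
  \end{equation}
  Thus $g_F$ is convex and coordinatewise non-decreasing on $\R_+^n$.
  Since $g_F(x)=g_F(|x|)$, it is convex on $\R^n$.

  Let $(E,J)\in\Sigma$ with $J\neq\emptyset$, so that $|E|\geq2$, and
  let $g^E$ be the sum of $g_F$ over all $F\subseteq E$ with
  $(F,\emptyset)\in\Sigma$. By (b) and \eqref{eq:hess}, the Hessian
  form of $g^E$ at $x\in(0,\infty)^E$ vanishes on $\R^E$ only at
  multiples of $x$. Choose a non-zero smooth function $\varphi$ on
  $(0,\infty)^E$, homogeneous of degree one, whose restriction to the
  unit sphere has compact support in the open orthant. Extend it by
  zero to the boundary. Its Hessian matrix at $x$ annihilates $x$. By
  compactness, for small $\varepsilon>0$, the function
  \begin{displaymath}
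    g^{E,J}(x)=g^E(x)+\varepsilon\,\sigma_J(x)\varphi(|x|)
  \end{displaymath}
  is convex in each open orthant of $\R^E$. It agrees with $g^E$ near
  the non-zero points of the coordinate hyperplanes. Hence it is
  convex on each line that avoids the origin, and so on $\R^E$ by
  continuity. Regard it as a function on $\R^n$ that depends only on
  $x_i$, $i\in E$.

  The sum of all $g_F$ with $(F,\emptyset)\in\Sigma$ and all $g^{E,J}$
  with $(E,J)\in\Sigma$, $J\neq\emptyset$, is the support function of
  a symmetric convex body. No cancellation occurs, since the functions
  $|x_i|$ enter with positive and the functions $\psi_F$ with negative
  coefficients. By (C2) and (a), the spectrum of this body is
  $\Sigma$.
\end{proof}

\begin{corollary}
  In Theorem~\ref{thr:criterion}(ii), the conditions with
  $J=\emptyset$ and $|E|\leq2$ follow from the others. For each of the
  remaining $\frac12(3^n-1)-\binom{n+1}{2}$ conditions, there is a
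  body $K\in\sK_0$ that violates this condition and no other.
\end{corollary}
\begin{proof}
  For $E=J=\{i,j\}$, properties (a) and (b) show that
  $(E,J)\in\Sigma(K)$ forces $(\{i\},\emptyset)$, $(\{j\},\emptyset)$
  and $(E,\emptyset)$ to lie in $\Sigma(K)$. On the other hand, every
  set of even pairs that contains all $(F,\emptyset)$ with $|F|\leq2$
  satisfies (a) and (b).
\end{proof}

\subsection{Linear images}

The following is a diagonal counterpart of \cite[Th.~3(b)]{SS}. It
implies the symmetric case of Alesker's result \cite{Al} that the
support functions of the linear images of $K$ span a dense subspace.
The elimination of terms by finite differences is borrowed from the
proof of the Skitovich--Darmois theorem, see \cite{KLR}.

\begin{theorem}
  \label{thr:linear}
  If $K\in\sK_0$ and $K\neq\{0\}$, then $gK$ is D-universal for all
  $g$ from an open dense subset of $\GL$. The D-universal bodies form
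  an open dense subset of $\sK_0$.
\end{theorem}
\begin{proof}
  Fix an even pair $(E,J)$. By \eqref{eq:comp}, the bodies whose
  spectrum does not contain $(E,J)$ form a closed set. Hence it
  suffices to show that the interior $U$ of
  $\{g\in\GL:\;(E,J)\notin\Sigma(gK)\}$ is empty. By (C3), $U$ is
  invariant under multiplication of rows by non-zero numbers. Let
  $h=h_K$, and denote the rows of $g$ by $y_1,\dots,y_n$, so that
  $h(gK,x)=h(\sum x_iy_i)$. We prove that $h(y_i)=0$ for $g\in U$ and
  $i\in E$. If $U$ were non-empty, $h$ would then vanish on an open
  set, contrary to $K\neq\{0\}$.

  If $E$ is a singleton, the claim is the definition of $U$. Let
  $|E|\geq2$ and $w(g)=\sum_{i\in E}y_i$. Since $h$ and $(E,J)$ are
  even, \eqref{eq:comp} gives
  \begin{equation}
    \label{eq:feq}
    2^{1-|E|}h(w(g))+\sum_{s\in S}c_{E,J}(s)\,
    h\Big(\sum_{i\in E}s_iy_i\Big)=0,\quad g\in U,
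  \end{equation}
  where $S$ is $\{-1,0,1\}^E$ without the two vectors
  $\pm(1,\dots,1)$. For each $s\in S$ there is $a\in\R^E$ with
  $\sum a_is_i=0$ and $\sum a_i=1$. For $z\in\R^n$, the shift
  $y_i\mapsto y_i+a_iz$, $i\in E$, leaves the term with index $s$
  unchanged and adds $z$ to $w(g)$. Apply the corresponding commuting
  difference operators, one for each $s\in S$, to \eqref{eq:feq}. This
  removes the sum over $S$. Thus the difference of $h$ of order $|S|$
  with any small step $z$ vanishes near $w(g)$. The same holds for
  mollifications of $h$, which are therefore polynomials of degree
  less than $|S|$ near $w(g)$. Consequently, $h$ is a polynomial
  there, and it is linear by homogeneity.

  Fix $g\in U$, and let $Y$ be the span of $y_i$, $i\in E$. Consider a
  non-zero $w=\sum_{i\in E}x_iy_i$, and choose $k$ with $x_k\neq0$.
  For small $\varepsilon>0$, replacing $y_k$ by
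  $y_k-\varepsilon x_k^{-1}\sum_{i\in E:\,x_i=0}y_i$ does not lead out
  of $U$. Now multiply the $i$th row, $i\in E$, by $x_i$ if $x_i\neq0$
  and by $\varepsilon$ otherwise. This gives $g'\in U$ with $w(g')=w$.
  Hence $h$ is locally linear on the connected set $Y\setminus\{0\}$,
  and so linear on $Y$. Being even, it vanishes on $Y$.
\end{proof}

\section{Generalised diagonal bodies}
\label{sec:gen}

\subsection{An obstruction to density}

Let $K\in\sK_0$. Call $M\in\sK_0$ a \emph{generalised diagonal body}
if $M+L_1=L_2$ for diagonal bodies $L_1$ and $L_2$ generated by $K$,
that is, if $h_M=T_K\mu$ for a signed measure $\mu$. Denote the family
of such bodies by $\sG_K$. The family $\sG_I$ of generalised zonoids
is dense in $\sK_0$. If rotations are used instead of diagonal
matrices, the analogous family is dense as soon as the corresponding
linear span is dense, see \cite[Th.~2]{SS} and its proof. This
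suggests that $\sG_K$ might be dense for each D-universal $K$. It is
not, because the approximating functions are now required to be
convex, and so have bounded Lipschitz constants.

\begin{proposition}
  \label{prop:zero}
  Let $K\in\sK_0$ and $h=h_K$. If $\widehat h_{E,J}(\alpha)=0$ for
  some even pair $(E,J)$ and some $\alpha\in\Omega_E$, then $\sG_K$ is
  nowhere dense in $\sK_0$.
\end{proposition}
\begin{proof}
  Let $\ell(M)$ be the value of $\widehat f_{E,J}(\alpha)$ for
  $f=h_M$. The functional $\ell$ is Minkowski linear, and it vanishes
  on $\sG_K$ by Lemma~\ref{le:prod}. The Lipschitz constant
  $\max_{x\in M}\|x\|$ of $h_M$ is bounded along convergent sequences,
  so $\ell$ is continuous on $\sK_0$ by \eqref{eq:bound} and dominated
  convergence.

  Take $f(x)=\sigma_J(x)\varphi(|x|)$ with $\varphi\geq0$ as in the
  proof of Theorem~\ref{thr:spectra}, supported so close to the ray
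  through $(1,\dots,1)$ that $\Re[x]^{-\alpha}>0$ whenever $x\in H_E$
  and $\varphi(x)>0$. Then $\widehat f_{E,J}(\alpha)\neq0$. Adding a
  large multiple of the Euclidean norm of $\R^E$ makes $f$ convex, so
  $f$ is a difference of even support functions. Hence $\ell(L)\neq0$
  for some $L\in\sK_0$. If $\ell(M)=0$, then
  $\ell(M+\varepsilon L)\neq0$ for all $\varepsilon>0$. Thus the
  closed set $\{\ell=0\}$ has empty interior.
\end{proof}

In the plane, the Mellin transforms are explicit. Each planar
$K\in\sK_0$ is a zonoid, so $h_K=T_I\nu$ for a unique non-negative
even measure $\nu$. With $v_t^\pm=(e^{t/2},\pm e^{-t/2})$, this can be
written as
\begin{equation}
  \label{eq:planar}
  h_K(x)=a_1|x_1|+a_2|x_2|
  +\int_\R|\langle v_t^+,x\rangle|\,\nu_+(dt)
  +\int_\R|\langle v_t^-,x\rangle|\,\nu_-(dt),
\end{equation}
where $a_1,a_2\geq0$, and $\nu_+$ and $\nu_-$ are non-negative measures
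that integrate $e^{|t|/2}$. Put
\begin{displaymath}
  m_\pm(z)=\int_\R e^{zt}\,(\nu_+\pm\nu_-)(dt),\quad|\Re z|\leq\tfrac12.
\end{displaymath}
For $E=\{1,2\}$ and $\alpha=(\frac12+z,\frac12-z)$, we have
$m_+(z)=\widetilde\nu_{E,\emptyset}(\alpha)$ and
$m_-(z)=\widetilde\nu_{E,E}(\alpha)$. On $\R_+^2$, the
$(E,\emptyset)$- and $(E,E)$-components of $h_I$ are $-\min(x_1,x_2)$
and $\min(x_1,x_2)$, and the Mellin transform of the minimum is
$1/(\alpha_1\alpha_2)$. By Lemma~\ref{le:prod}, $h=h_K$ satisfies
\begin{equation}
  \label{eq:m}
  \widehat h_{E,\emptyset}(\alpha)=-\frac{m_+(z)}{\frac14-z^2},\qquad
  \widehat h_{E,E}(\alpha)=\frac{m_-(z)}{\frac14-z^2},
  \qquad|\Re z|<\tfrac12.
\end{equation}

\begin{example}
  Let $h_K(x)=|2x_1+x_2|+|x_1+2x_2|$. Then
  $m_+(z)=m_-(z)=\sqrt2\,(2^z+2^{-z})$. This function does not vanish
  identically, but has a zero at $z=\pi\ii/(2\log2)$. The
  parallelogram $K$ is D-universal, while $\sG_K$ is nowhere dense.
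\end{example}

\begin{theorem}
  \label{thr:generic}
  In each dimension $n\geq2$, there is an open dense set of bodies
  $K\in\sK_0$ that are D-universal and for which $\sG_K$ is nowhere
  dense in $\sK_0$.
\end{theorem}
\begin{proof}
  Associate with $K$ the function $m_+$ of its projection
  $K_{\{1,2\}}$; the first formula in \eqref{eq:m} remains valid. Let
  $\mathscr{O}$ consist of all $K$ such that $m_+(0)>0$ and $m_+$ has
  a zero with $|\Re z|<\frac12$. By Theorem~\ref{thr:linear} and
  Proposition~\ref{prop:zero}, it suffices to show that $\mathscr{O}$
  is open and dense. By \eqref{eq:bound} and \eqref{eq:m}, convergence
  of bodies implies locally uniform convergence of $m_+$ in the open
  strip. Thus $\mathscr{O}$ is open by Hurwitz's theorem.

  Bodies with interior points and smooth support functions are dense
  in $\sK_0$. For such $K$, the measure $\nu_++\nu_-$ is non-zero and
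  absolutely continuous, so that $m_+(0)>0$ and $m_+(\ii\tau)\to0$ as
  $\tau\to\infty$. Given $\tau\geq2\pi$, put $r=|m_+(\ii\tau)|$ and
  choose $t\in[0,1]$ with $re^{\ii\tau t}=-m_+(\ii\tau)$. Adding the
  segment $[-rv_t^+,rv_t^+]$ to $K$ adds $re^{zt}$ to $m_+(z)$. The
  resulting body belongs to $\mathscr{O}$ and converges to $K$ as
  $\tau\to\infty$.
\end{proof}

\subsection{The planar case}

\begin{theorem}
  \label{thr:plane}
  Let $K$ be a symmetric convex body in $\R^2$. Then $\sG_K$ is dense
  in $\sK_0$ if and only if each of the functions $m=m_+$ and $m=m_-$
  has no zeros in the closed strip $|\Re z|\leq\frac12$ and satisfies
  \begin{equation}
    \label{eq:decay}
    \limsup_{\tau\to\infty}e^{-\pi\tau}\log|m(\ii\tau)|=0.
  \end{equation}
\end{theorem}

The proof of sufficiency relies on the Tauberian theorem of Nyman and
Korenblum. Let $A$ be the convolution algebra of real functions $f$ on
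$\R$ with finite norm $\int|f(t)|e^{|t|/2}dt$. For real functions, the
conditions of that theorem at $+\ii\infty$ and $-\ii\infty$ coincide,
and it takes the following form.

\begin{theorem}[see \cite{Ny,Ko}, and also \cite{He}]
  \label{thr:NK}
  Let $f\in A$. If $m(z)=\int e^{zt}f(t)dt$ has no zeros in the strip
  $|\Re z|\leq\frac12$ and satisfies \eqref{eq:decay}, then $f*A$ is
  dense in $A$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thr:plane}]
  \textsl{Necessity.} Let $M_j\in\sG_K$ converge to $I$. The
  representing measures of $M_j$ are non-negative, so their total
  masses are bounded by some $B$. By the injectivity of the cosine
  transform, they converge weakly to the representing measure of $I$,
  which does not charge the coordinate axes. Let $m$ be $m_+$ or
  $m_-$, and let $F_j$ be the corresponding function for $M_j$. Since
  $\sigma_J(v)[v]^\alpha$ is bounded by one on the circle and
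  continuous off the axes, $|F_j|\leq B$ and $F_j\to1$ at each point
  of the closed strip.

  By Lemma~\ref{le:prod} and \eqref{eq:m}, $F_j=mG_j$ in the open
  strip, where $G_j$ is bounded and continuous on the closed strip.
  The equality extends to the closed strip, so $m$ has no zeros there.

  Suppose that \eqref{eq:decay} fails. As $m$ is bounded, there is
  $\gamma>0$ such that $|m(\ii\tau)|\leq\exp(-\gamma e^{\pi\tau})$ for
  all large $\tau$. The substitution $w=e^{-\pi\ii z}$ maps the strip
  onto the right half-plane. As a function of $w$, the product
  $F_je^{\gamma w}$ is of exponential type, bounded by $B$ on the
  imaginary axis, and bounded on the positive real axis. By the
  Phragm\'en--Lindel\"of principle it is bounded in both quadrants,
  and hence bounded by $B$ in the half-plane. Thus
  $|F_j(\ii\tau)|\leq B\exp(-\gamma e^{\pi\tau})$ for all $j$ and
  $\tau$, which contradicts $F_j\to1$.

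  \textsl{Sufficiency.} For $q_+,q_-\in A$, let $Z(q_+,q_-)$ be the
  right-hand side of \eqref{eq:planar} with $a_1=a_2=0$ and with
  densities $q_\pm$ in place of $\nu_\pm$. The map $Z:A^2\to C$ is
  continuous, and the functions $Z(\rho_+,\rho_-)$ with
  $\rho_\pm\geq0$ are the support functions of a dense subfamily of
  $\sK_0$.

  Let $\mathcal{R}$ be the linear space of all $(q_+,q_-)$ such that
  \begin{equation}
    \label{eq:R}
    q_+\pm q_-=(\nu_+\pm\nu_-)*(p_+\pm p_-)
  \end{equation}
  for some $p_+,p_-\in A$. The function
  \begin{displaymath}
    x\mapsto\int_\R h_K(v_t^+x)p_+(t)\,dt+\int_\R h_K(v_t^-x)p_-(t)\,dt
  \end{displaymath}
  lies in the range of $T_K$. By \eqref{eq:planar} and the identity
  $v_s^\kappa v_t^{\kappa'}=v_{s+t}^{\kappa\kappa'}$ for signs
  $\kappa,\kappa'$, it differs from $Z(q_+,q_-)$ by a linear
  combination of $|x_1|$ and $|x_2|$. These two functions are also in
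  the range, since $h(e_iK,x)=h_K(e_i)|x_i|$, and $h_K(e_i)>0$ because
  $m_+(0)\neq0$. Hence each non-negative pair from $\mathcal{R}$
  defines a body in $\sG_K$. It remains to approximate an arbitrary
  non-negative pair $(\rho_+,\rho_-)\in A^2$ by non-negative pairs
  from $\mathcal{R}$.

  Convolution with the standard Gaussian density multiplies $m_\pm(z)$
  by $e^{z^2/2}$, which affects neither the zeros nor
  \eqref{eq:decay}. Thus Theorem~\ref{thr:NK} shows that $\mathcal{R}$
  is dense in $A^2$. Choose $(q_+,q_-)\in\mathcal{R}$ such that
  $r=|q_+-\rho_+|+|q_--\rho_-|$ has norm less than $\varepsilon$.

  To restore positivity, let $k(t)=\frac\lambda2e^{-\lambda|t|}$ with
  $\lambda>\frac12$, and let $\nu_0=\nu_++\nu_-$. Then
  $\nu_0*k\geq bk$, where $b=\int e^{-\lambda|s|}\nu_0(ds)>0$. Put
  \begin{displaymath}
    q'_\pm=k*q_\pm+b^{-1}\nu_0*k*r.
  \end{displaymath}
  This pair belongs to $\mathcal{R}$, since the second term arises
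  from \eqref{eq:R} with $p_+=p_-=b^{-1}k*r$. It satisfies
  $q'_\pm\geq k*(q_\pm+r)\geq k*\rho_\pm\geq0$. For fixed $\lambda$,
  we have $q'_\pm\to k*\rho_\pm$ in $A$ as $\varepsilon\to0$. Finally,
  $k*\rho_\pm\to\rho_\pm$ in $A$ as $\lambda\to\infty$.
\end{proof}

\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\section*{Appendix: Powers of support functions}

An $L_p$-version of the $K$-transform is suggested in
\cite[Rem.~2.7]{MN}. Components and spectra are defined in the same
way for functions that are homogeneous of degree $p>0$.

\begin{proposition}
  Let $K\in\sK_0$ and $0<p<n/(n-1)$. Among the continuous functions
  that are positively homogeneous of degree $p$, the closed linear
  span of $h(vK,\cdot)^p$, $v\in\R^n$, consists of all $f$ with
  $\Sigma(f)\subseteq\Sigma(h_K^p)$. In particular,
  $\mu\mapsto\int h(vK,\cdot)^p\mu(dv)$ is injective on even measures
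  if and only if $\Sigma(h_K^p)$ contains all even pairs.
\end{proposition}
\begin{proof}
  Put $q=\max(p-1,0)$. In Section~\ref{sec:inj}, replace the Lipschitz
  functions by the $p$-homogeneous functions that satisfy
  \begin{displaymath}
    |f(x)-f(y)|\leq L\|x-y\|^{p-q}(\|x\|+\|y\|)^q
  \end{displaymath}
  for some $L$. This class is dense, contains $h_K^p$, and is
  preserved by the operation in Lemma~\ref{le:prod}. Define $\Omega_E$
  by $\sum\alpha_i=p$ and $\Re\alpha_i>q$; it is non-empty, since
  $nq<p$. In the notation of the proof of Lemma~\ref{le:conv},
  $|f_{E,J}(x)|$ is at most a constant times $a^{p-q}b^q$, while
  $|[x]^\alpha|\geq a^{p-\delta}b^\delta$. Hence \eqref{eq:bound}
  holds with another constant and with $\delta-q>0$ in place of
  $\delta$. The rest of the argument is unchanged.
\end{proof}

In the plane, this covers all $p\in(0,2)$, and the statement is false
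for $p=2$. Indeed, $h_K^2=x_1^2+x_2^2+\max(x_1x_2,0)$ defines the
convex hull of a disc and an ellipse. All even pairs belong to
$\Sigma(h_K^2)$, but the span has dimension four. For $n\geq3$, we do
not know whether the statement extends to $n/(n-1)\leq p<2$.

\end{document}
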